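\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill\rule{3mm}{3mm}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}
\title{A short proof of Abdesselam's bound\\ for classical spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11.8cm}{\small
{\bf Abstract.}
We give a short and self-contained proof of Abdesselam's theorem that the
unitary evaluation of a loopless classical spin network has absolute value at
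most one. The Penrose evaluation is, up to sign, the mean of a product of
polynomials in Gaussian variables, one polynomial for each vertex. The unitary
normalization divides each polynomial by its $L^2$ norm, and the bound follows
by applying the Cauchy-Schwarz inequality once on each edge. No representation
theory is used. The argument also gives a sharp bound for networks with loops.}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Garoufalidis and van der Veen proposed a counterpart of the volume conjecture
for Penrose's classical spin networks~\cite{Penrose}, in the 2009 preprint
version of~\cite{GvdV}. It predicts the exponential growth rate of the
evaluation when all the edge decorations become large. They also conjectured
that a suitably normalized evaluation is bounded by one, which gives the upper
half of the prediction. This bound is the main theorem of
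Abdesselam's article~\cite{Abd}. Our purpose is to derive it directly from
Penrose's state sum, by three computations of a few lines each.

\subsection{History}
The proof in~\cite{Abd} is the only one we know of in the literature. It begins
by choosing an orientation of the graph with no sources or sinks, and converts
the state sum into a network of Clebsch-Gordan maps by following the effect of a
transposition of strands through three cases. The vertices are then split into
two classes and the Cauchy-Schwarz inequality is applied across the cut. The
resulting pieces are trees and unicyclic graphs. The latter lead to generalized
drums, which are estimated using the Gordan series, Schur's Lemma and a bound on
the 6-j symbol. From this proof we retain only the idea of using Cauchy-Schwarz.

The tools which replace the other steps are all known in some form. The Gaussian
model of angular momentum goes back to Schwinger~\cite{Schwinger} and
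Bargmann~\cite{Bargmann}, to whom Lemma~\ref{normlemma} and the generating
determinant in its proof are due. Closest to our Proposition~\ref{gaussprop} is
the work of Freidel and Hnybida~\cite[\S IV]{FH}, who write contractions of
intertwiners as integrals over one Gaussian spinor per edge, and recall that
these agree with Penrose's evaluation up to sign. That agreement is the content
of~\cite[Thm.~4]{Abd}, and is handled with super vector spaces by Costantino and
March\'e~\cite[\S2]{CM}. We obtain it from Lemma~\ref{signlemma}, a version of
the sign rule for two superimposed matchings which is familiar from Pfaffians;
compare Regts and Sevenster~\cite{RS}. Finally, Lemma~\ref{CSlemma} is a special
case of Finner's inequality~\cite{Finner}, and is also known as the Frobenius
norm bound for tensor networks~\cite[Prop.~18]{KKEG}.

Our contribution is to put these tools together into a proof of the bound, in a
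setting where no conversion factors arise. Wick's formula produces Penrose's
unnormalized sum over permutations, and the Gaussian norm of a vertex is exactly
the unitary normalization. Everything needed is proved below.

\subsection{Definitions and statement of results}\label{defsec}
Our conventions are equivalent to those of~\cite[\S1.3]{Abd}. A spin network
$(\Ga,\ga)$ is a finite cubic graph $\Ga$, with a cyclic order on the three
half-edges at each vertex, whose edges $e$ are decorated by integers
$\ga(e)\ge 0$. The graph may be disconnected or nonplanar and may have multiple
edges and loops. Trivial components, i.e., circles with no vertex, are excluded
throughout. If the half-edges at a vertex $v$ carry the decorations $a,b,c$,
admissibility requires that
\[
p_v=\frac{b+c-a}{2}\ ,\qquad q_v=\frac{c+a-b}{2}\ ,\qquad r_v=\frac{a+b-c}{2}
\]
be nonnegative integers.

Thicken the vertices into discs and the edges into bands, and arbitrarily call
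the two ends of each band its first and second end. Mark $\ga(e)$ points at each
end of the band $e$, numbered so that parallel strands would join equal numbers.
In the disc $v$, pair the marked points by disjoint \emph{arcs}: $p_v$ of them
between the half-edges $b$ and $c$, $q_v$ between $c$ and $a$, and $r_v$ between
$a$ and $b$. A \emph{state} is a family $\si=(\si_e)\in\prod_e\gS_{\ga(e)}$. In
this state, a \emph{strand} joins the $k$-th point at the first end of $e$ to
the $\si_e(k)$-th point at its second end. Arcs and strands together form
$N(\si)$ closed curves, and $\sgn(\si)=\prod_e\sgn(\si_e)$ records the parity of
the number of crossings. The Penrose evaluation is
\[
\ev{\Ga,\ga}^P=\sum_{\si}\sgn(\si)\,(-2)^{N(\si)}\ .
\]
The standard and unitary evaluations are
\[
\ev{\Ga,\ga}^S=\frac{\ev{\Ga,\ga}^P}{\prod_v p_v!\,q_v!\,r_v!}\ ,\qquad
\ev{\Ga,\ga}^U=\frac{\ev{\Ga,\ga}^P}{\prod_v\sqrt{\theta_v}}\ ,
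\]
where
\[
\theta_v=(p_v+q_v+r_v+1)!\ p_v!\ q_v!\ r_v!\ .
\]
The main theorem is the following.

\begin{Theorem}[{\cite[Thm.~1]{Abd}}]\label{mainthm}
If the spin network $(\Ga,\ga)$ has no loops, then
\[
|\ev{\Ga,\ga}^U|\le 1\ .
\]
\end{Theorem}

When loops are present, it is shown in~\cite[Thm.~2]{Abd} that
$|\ev{\Ga,n\ga}^U|$ is bounded by a polynomial in $n$. One more lemma gives this
in an explicit form.

\begin{Theorem}\label{loopthm}
Every spin network $(\Ga,\ga)$ satisfies
\[
|\ev{\Ga,\ga}^U|\le\prod_{\text{\rm loops }e}\sqrt{\ga(e)+1}\ .
\]
\end{Theorem}

As in~\cite{Abd}, one deduces a bound on the spectral radius
$\rho_{\Ga,\ga}=\limsup_{n\to\infty}|\ev{\Ga,n\ga}^S|^{1/n}$.

\begin{Corollary}\label{radiuscor}
Put $m_v=p_v+q_v+r_v$ and
$\beta_v=m_v^{m_v}/(p_v^{p_v}q_v^{q_v}r_v^{r_v})$, with $0^0=1$. Then
$\rho_{\Ga,\ga}\le\prod_v\sqrt{\beta_v}$. In particular
$\rho_{\Ga,\ga\equiv2}\le 3^{3|V(\Ga)|/2}$, where $V(\Ga)$ is the vertex set.
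\end{Corollary}

\section{The Penrose evaluation as a Gaussian mean}

A standard Gaussian vector in $\C^d$ has density $\pi^{-d}e^{-|z|^2}$. Its law is
invariant under unitary maps, and its coordinates are independent copies of a
scalar $\zeta$ with $\E\,\zeta^k\bar\zeta^{\,l}=\delta_{kl}\,k!$.

Let $\ep_{12}=-\ep_{21}=1$ and $\ep_{11}=\ep_{22}=0$. For vectors in $\C^2$ put
\[
[x,y]=\sum_{i,j}\ep_{ij}x_iy_j=x_1y_2-x_2y_1\ ,\qquad
z^*=(-\bar z_2,\bar z_1)\ .
\]
If $z$ is standard Gaussian then so is $z^*$, and Wick's formula reads
\begin{equation}\label{wick}
\E\ z_{i_1}\cdots z_{i_a}\,z^*_{j_1}\cdots z^*_{j_a}
=\sum_{\si\in\gS_a}\ \prod_{k=1}^a\ep_{i_k\,j_{\si(k)}}\ .
\end{equation}
Indeed, suppose $l$ of the $i$'s equal $2$. Both sides are
$(-1)^l\,l!\,(a-l)!$ if exactly $l$ of the $j$'s equal $1$, and both vanish
otherwise.

By a \emph{matching} of a set $X$ with $2\ell$ points we mean a partition of $X$
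into ordered pairs $(t,h)$, each made of a tail and a head. For a matching $A$
and a map $s:X\to\{1,2\}$, let
$\ep_A(s)=\prod_{(t,h)\in A}\ep_{s(t)s(h)}$.

\begin{Lemma}\label{signlemma}
Let $A,B$ be matchings of $X$ which, when superimposed, form $N$ closed curves.
If the permutation $\tau$ of $X$ carries the ordered pairs of $A$ to those of
$B$, then
\[
\sum_s\ep_A(s)\,\ep_B(s)=(-1)^{\ell}\,\sgn(\tau)\,(-2)^N\ .
\]
\end{Lemma}

\noindent{\bf Proof:}
Reversing a pair of $A$ or of $B$, and composing $\tau$ with the corresponding
transposition, changes the sign of both sides. Since the curves have even
length, we may therefore assume that $A$ and $B$ have the same tails, namely
every second point on each curve. A term on the left is nonzero exactly when $s$
alternates along each curve, and then $\ep_A(s)=\ep_B(s)=\pm1$. So the left side
is $2^N$.

Write the pairs of $A$ as $(t_k,h_k)$, $1\le k\le\ell$. Then
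$\tau(t_k)=t_{\phi(k)}$ and $\tau(h_k)=h_{\psi(k)}$ for some
$\phi,\psi\in\gS_\ell$, and the curves correspond to the cycles of
$\psi\phi^{-1}$. Thus $\sgn(\tau)=\sgn(\psi\phi^{-1})=(-1)^{\ell-N}$, and the
right side is also $2^N$.
\qed

\medskip
Now let $(\Ga,\ga)$ be a spin network. Take independent standard Gaussian vectors
$z_e\in\C^2$, one for each edge, and place $z_e$ at the first end of $e$ and
$z_e^*$ at the second. If $x,y,z$ are the vectors placed on the half-edges
$a,b,c$ of a vertex $v$, define
\[
f_v=[y,z]^{p_v}\,[z,x]^{q_v}\,[x,y]^{r_v}\ .
\]
There is one bracket for each arc in the disc $v$.

\begin{Proposition}\label{gaussprop}
$\displaystyle\ev{\Ga,\ga}^P=\pm\,\E\prod_v f_v$.
\end{Proposition}

\noindent{\bf Proof:}
Let $X$ be the set of the $2\ell$ marked points, and let $\xi(u)$ be the vector
placed on the half-edge containing the point $u$. The arcs, ordered like the
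corresponding brackets, form a matching $A$ of $X$. Expanding the brackets gives
\[
\prod_v f_v=\sum_{s}\ep_A(s)\prod_{u\in X}\xi(u)_{s(u)}\ .
\]
The strands of a state $\si$, directed from first end to second, form a matching
$B_\si$. By independence and (\ref{wick}), applied on each edge,
\[
\E\prod_v f_v=\sum_\si\sum_s\ep_A(s)\,\ep_{B_\si}(s)\ .
\]
Fix a permutation $\tau_0$ carrying $A$ to $B_{\rm id}$. Following it by $\si$,
acting on the points at the second ends, we get a permutation of sign
$\sgn(\tau_0)\sgn(\si)$ which carries $A$ to $B_\si$. By Lemma~\ref{signlemma}
the inner sum is $(-1)^\ell\sgn(\tau_0)\cdot\sgn(\si)(-2)^{N(\si)}$.
\qed

\section{Estimates at a vertex}

\subsection{The norm}

\begin{Lemma}\label{normlemma}
If $v$ is not incident to a loop, then $\E|f_v|^2=\theta_v$.
\end{Lemma}

\noindent{\bf Proof:}
The vectors $x,y,z$ at $v$ belong to three different edges, so they are
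independent standard Gaussians. Drop the subscript from $p_v,q_v,r_v$ and let
$m=p+q+r$. For $\la\in\C^3$ put
\[
D(\la)=\la_1[y,z]+\la_2[z,x]+\la_3[x,y]
=\det\begin{pmatrix}\la_1&\la_2&\la_3\\ x_1&y_1&z_1\\ x_2&y_2&z_2\end{pmatrix}.
\]
Multiply the matrix on the right by an element of $SU_3$ which takes $\la$ to
$(0,0,|\la|)$. This preserves the determinant and the joint law of the last two
rows, so $D(\la)$ has the law of $|\la|\,[x,y]$. Given $x$, the bracket $[x,y]$
has the law of $|x|\zeta$. Since
\begin{equation}\label{radial}
\E|x|^{2m}=\sum_{k=0}^m\binom mk\,k!\,(m-k)!=(m+1)!\ ,
\end{equation}
we obtain
\[
\E|D(\la)|^{2m}=m!\,(m+1)!\,\left(|\la_1|^2+|\la_2|^2+|\la_3|^2\right)^m\ .
\]
Both sides are polynomials in $\la$ and $\bar\la$. Comparing the coefficients of
$|\la_1|^{2p}|\la_2|^{2q}|\la_3|^{2r}$ gives
$C^2\,\E|f_v|^2=m!\,(m+1)!\,C$ with $C=m!/(p!\,q!\,r!)$. Hence
$\E|f_v|^2=(m+1)!\,p!\,q!\,r!$.
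\qed

\subsection{Loop vertices}
This subsection is not needed for Theorem~\ref{mainthm}. We write $\E_e$ for
integration over $z_e$ alone.

\begin{Lemma}\label{looplemma}
Let $v$ be incident to a loop $e$ decorated by $a$, and let $b$ be the decoration
of its third half-edge. Then $\E_ef_v=\pm\sqrt{(a+1)\theta_v}$ if $b=0$, and
$\E_ef_v=0$ if $b>0$.
\end{Lemma}

\noindent{\bf Proof:}
Let $z=z_e$ and let $w$ be the vector on the third half-edge. As
$[z,z^*]=|z|^2$,
\[
f_v=\pm|z|^{2a-b}\,\big([z,w]\,[z^*,w]\big)^{b/2}\ .
\]
If $b=0$, then $\theta_v=(a+1)!\,a!$ and (\ref{radial}) gives the claim. If $b>0$
and $w\ne0$, make the unitary change of variables
$\zeta_1=(z_1w_2-z_2w_1)/|w|$, $\zeta_2=(z_1\bar w_1+z_2\bar w_2)/|w|$. Then
\[
f_v=\pm|w|^b\left(|\zeta_1|^2+|\zeta_2|^2\right)^{a-b/2}
(\zeta_1\bar\zeta_2)^{b/2}\ ,
\]
whose average over the phase of $\zeta_1$ is zero. If $b>0$ and $w=0$, then
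$f_v=0$.
\qed

\section{Proof of the main theorem}

\begin{Lemma}\label{CSlemma}
Let $G$ be a finite loopless graph, with arbitrary degrees and possibly multiple
edges, whose edges carry independent random vectors $z_e$. For each vertex $v$,
let $g_v$ be a square integrable function of the $z_e$ with $e$ incident to $v$.
Then
\[
\E\prod_v|g_v|\le\prod_v\left(\E|g_v|^2\right)^{1/2}\ .
\]
\end{Lemma}

\noindent{\bf Proof:}
We use induction on the number of edges. If there are none, the $g_v$ are
constants and equality holds. Otherwise, pick an edge $e$ and let $v_1\ne v_2$ be
its endpoints. Only $g_{v_1}$ and $g_{v_2}$ depend on $z_e$, and by
Cauchy-Schwarz
\[
\E_e|g_{v_1}g_{v_2}|\le
\left(\E_e|g_{v_1}|^2\right)^{1/2}\left(\E_e|g_{v_2}|^2\right)^{1/2}\ .
\]
The two factors on the right no longer depend on $z_e$, and have the same $L^2$
norms as $g_{v_1}$ and $g_{v_2}$. Use them in place of $g_{v_1},g_{v_2}$ and
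apply the induction hypothesis to $G-e$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{mainthm}:}
By Proposition~\ref{gaussprop}, Lemma~\ref{CSlemma} and Lemma~\ref{normlemma}, in
this order,
\[
|\ev{\Ga,\ga}^P|\le\E\prod_v|f_v|
\le\prod_v\left(\E|f_v|^2\right)^{1/2}=\prod_v\sqrt{\theta_v}\ .
\]
This says that $|\ev{\Ga,\ga}^U|\le1$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{loopthm}:}
In Proposition~\ref{gaussprop}, first integrate over the variables of the loops.
For a loop $e$ at $v$, the variable $z_e$ occurs only in $f_v$, which by
Lemma~\ref{looplemma} becomes a constant of modulus at most
$\sqrt{(\ga(e)+1)\theta_v}$. Now apply Lemma~\ref{CSlemma} to $\Ga$ with its
loops deleted, and Lemma~\ref{normlemma} at the other vertices.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{radiuscor}:}
The multinomial theorem gives
$(nm_v)!\le\beta_v^n\,(np_v)!\,(nq_v)!\,(nr_v)!$. Therefore
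\[
|\ev{\Ga,n\ga}^S|\le|\ev{\Ga,n\ga}^U|\,\prod_v\sqrt{(nm_v+1)\,\beta_v^n}\ .
\]
Take $n$-th roots and use Theorem~\ref{loopthm}. When $\ga\equiv2$, every
$\beta_v$ equals $27$.
\qed

\begin{Remark}
Both theorems are sharp. On the Theta graph, put all three first ends at the same
vertex $v$. Since $[x^*,y^*]=\overline{[x,y]}$, the polynomial at the other vertex
is $\pm\bar f_v$, so $|\ev{\Ga,\ga}^P|=\theta_v$. For $\ga\equiv2$ this is
$4!=24$, in agreement with the value $-24$ found in~\cite[\S1.3]{Abd} by listing
the states. By Lemma~\ref{looplemma}, a dumbbell whose bridge is decorated by $0$
gives equality in Theorem~\ref{loopthm}.
\end{Remark}

Our argument concerns upper bounds only. It says nothing about the matching lower
bound on $\rho_{\Ga,\ga\equiv2}$, which Abdesselam conjectured for all bridgeless
graphs and proved for generalized drums~\cite[Conj.~1 and Thm.~3]{Abd}.

\end{document}
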